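# What Information Costs Predict: Two Short Proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** An agent pays for information about a state and then chooses an action. Lipnowski and Ravid (2022) show that an analyst who knows only the cost of information can rule out almost no feasible behavior in one menu, yet can often infer behavior in every submenu from behavior in the grand menu. We give short, self-contained proofs of both theorems under their original hypotheses. For the first, we build the rationalizing utility by repeatedly taxing overused actions. Each tax lowers the agent's regret, so the taxes are summable. For the second, one inequality identifies utility, and a state-independent bonus for each action breaks all ties.

## 1. Introduction

Following Sims (2003), economists often treat attention as information bought at a price, and a large literature studies what that price is and how it shapes choice (e.g., Caplin and Dean 2015; Matějka and McKay 2015). Lipnowski and Ravid (2022), henceforth LR, ask what an analyst could predict if the price were known but the agent's utility were not. They answer with two theorems. In this paper, we ask how little mathematics those theorems require.

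LR's first theorem is an impossibility result: every feasible choice rule is uniformly close to one that is uniquely optimal for some utility. Their proof passes to the convex conjugate of the cost, invokes the dual Brøndsted–Rockafellar theorem to find nearby optimal rules, and uses the open mapping theorem to show that linearly independent rules are dense. We construct the utility directly. Starting from any utility, we tax actions used too often relative to the target, subsidize those used too rarely, and repeat. A one-line estimate shows that the utilities converge (Proposition 1). For linear independence, we need only that a nonzero polynomial in one variable has finitely many roots. Theorem 1 follows.

LR's second theorem says that, with smooth costs, a dense set of grand-menu choice rules determines behavior in every submenu. Their proof reduces the agent's problem to a posterior-separable one, derives a multiplier rule through a chain of lemmas, and appeals to Mazur's theorem on generic differentiability in Banach spaces. We replace the reduction and the multiplier rule with a single inequality, applied twice (Proposition 2). We also observe that ties can be broken by perturbing only one number per action, which makes the genericity argument finite dimensional. Theorem 2 follows.

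The theorems are LR's, and we know of no proof of either besides theirs. We retain several of their ideas: pairing optimality with linear independence, detecting independence with a matrix built from a partition of the states, and perturbing a utility that has a unique optimum. Lemmas 1 and 2 are also theirs in substance, and we reprove them. The reduction to revealed posteriors appears in Caplin and Dean (2015). Caplin, Dean, and Leahy (2022) obtain dense rationalizability for posterior-separable costs, and Caplin and Dean (2013) and Matějka and McKay (2015) relate uniqueness to an independence condition under mutual-information costs.

We also borrow from optimization. Proposition 1 is a special case of a result of Brøndsted and Rockafellar (1965), which descends from Bishop and Phelps (1961). Our iteration is a variant of the method of multipliers (Hestenes 1969; Powell 1969), and its telescoping estimate is of the kind behind Ekeland's (1974) principle. Carlier (2023) proves the Brøndsted–Rockafellar theorem in Hilbert space with one proximal step, and Domínguez Corella and Villegas-Acuña (2026) extend that construction to geodesic spaces, given that proximal points exist. In our setting, one quadratic step gives only mean-square approximation, and uniform approximation comes from repeating it. Finally, reading choice probabilities off the gradient of a value function is familiar from discrete choice (McFadden 1981).

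## 2. Model

The model is LR's. The action set $A$ is finite, with $|A|>1$. The state space $\Omega$ is compact and metric, and the prior $\mu_0\in\Delta\Omega$ has full support. Expectations $\mathbb E$ are taken under $\mu_0$, and functions that agree almost surely are identified. A **utility** is an element $u$ of $L^1(\mu_0)^A$.

***Information and Its Cost.*** An **information policy** is a distribution $p\in\Delta\Delta\Omega$ with mean $\mu_0$. It is **simple** if its support is finite. Write $p\succeq q$ if $p$ is a mean-preserving spread of $q$. Policies are priced by a function $C$ with values in $[0,\infty]$ that is convex, lower semicontinuous for weak convergence of measures, and finite somewhere. The cost is **monotone**: $p\succeq q$ implies $C(p)\ge C(q)$. It is **strictly monotone** if this inequality is strict whenever, in addition, $p\ne q$ and $C(q)<\infty$.

***Stochastic Choice.*** A **stochastic choice rule** (SCR) is a vector $s\in L^\infty(\mu_0)^A$ with $s_a\ge0$ and $\sum_a s_a=1$. It has **full support** if no $s_a$ is zero. Let $S$ be the set of SCRs. A **menu** is a nonempty $B\subseteq A$, and $S_B$ consists of the SCRs with $s_a=0$ for all $a\notin B$. We write

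$$\langle u,s\rangle=\sum_a\mathbb E[u_as_a],\qquad \|u\|_1=\sum_a\mathbb E|u_a|,\qquad \|s\|_2^2=\langle s,s\rangle,\qquad \|s\|_\infty=\max_a\|s_a\|_\infty .$$

The **uniform** topology on $S$ comes from $\|\cdot\|_\infty$, and the **weak\*** topology from the maps $\langle u,\cdot\rangle$. Utilities carry the norm $\|\cdot\|_1$.

***Rationalizability.*** A **strategy** consists of a policy $p$ and a measurable map $\alpha:\Delta\Omega\to\Delta A$. It **induces** the SCR $s$ defined by $\int\alpha(a|\mu)\,\mu\;p(\mathrm d\mu)=s_a\mu_0$, where $s_a\mu_0$ is the measure with density $s_a$. Its payoff is then $\langle u,s\rangle-C(p)$. A utility **rationalizes** $s$ if a payoff-maximizing strategy induces $s$. An SCR is **uniquely rationalizable** if some utility rationalizes it and no other SCR.

## 3. Cost Minimization

We first eliminate strategies. Under an SCR $s$, action $a$ has probability $p^s_a=\mathbb E[s_a]$ and reveals the posterior $\mu^s_a=s_a\mu_0/p^s_a$. We put $\mu^s_a=\mu_0$ if $p^s_a=0$. Define

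$$p^s=\sum_a p^s_a\,\delta_{\mu^s_a},\qquad \kappa(s)=C(p^s),\qquad S^\kappa=\{s\in S:\kappa(s)<\infty\}.$$

Call $s$ an **optimum for $u$ over $B$** if it solves

$$\max_{t\in S_B}\ \big[\langle u,t\rangle-\kappa(t)\big].\tag{1}$$

When no menu is named, $B=A$.

**Lemma 1.**

1. *The least cost of inducing $s$ is $\kappa(s)$, and it is attained. Thus $u$ rationalizes $s$ if and only if $s$ is an optimum for $u$.*
2. *For $s,t\in S$ and $\tau\in(0,1)$, we have $(1-\tau)p^s+\tau p^t\succeq p^{(1-\tau)s+\tau t}$, and so*
$$\kappa\big((1-\tau)s+\tau t\big)\ \le\ C\big((1-\tau)p^s+\tau p^t\big)\ \le\ (1-\tau)\kappa(s)+\tau\kappa(t).\tag{2}$$
3. *The function $\kappa$ is weak\* lower semicontinuous. Optima exist over every menu and have finite cost. If $u^n\to u$ and $t^n$ is an optimum for $u^n$ over $B$, then a subsequence of $(t^n)$ converges weak\* to an optimum for $u$ over $B$.*

In the last statement, the whole sequence converges if $u$ has only one optimum over $B$.

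Pooling two different posteriors discards information. When information is costly at the margin, two optima must therefore reveal the same posterior after any action they both use.

**Lemma 2.** *Let $C$ be strictly monotone. If $s$ and $t$ are optima for $u$ over $B$, then $p^s_a\,t_a=p^t_a\,s_a$ for every $a$. In particular, optima with the same action probabilities coincide.*

## 4. Costs Alone: The Impossibility Theorem

Fix a target $s\in S^\kappa$. The agent's **regret** from following $s$ when her utility is $u$ is

$$R_s(u)=\max_{t\in S}\big[\langle u,t-s\rangle-\kappa(t)+\kappa(s)\big]\in[0,\infty).$$

**Proposition 1.** *Let $s\in S^\kappa$, $\epsilon>0$, and $u^0$ be any utility. Some utility $u$ with $\|u-u^0\|_1\le R_s(u^0)/\epsilon$ has an optimum $t$ with $\|t-s\|_\infty\le\epsilon$.*

For intuition, draw a band of radius $\epsilon$ around $s$. In each round, tax every action in every state by the amount by which its resulting probability overshoots the band, and subsidize undershooting in the same way. A tax falls only where the agent takes the action with probability at least $\epsilon$ more than $s$ does. So an adjustment $h$ reduces regret by at least $\epsilon\|h\|_1$. Regret cannot become negative, so the adjustments are summable, and in the limit the agent stays inside the band.

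Uniqueness requires LR's first assumption.

**Assumption A1.** (i) $C$ is strictly monotone. (ii) $|\Omega|\ge|A|$. (iii) $S^\kappa$ has nonempty interior in $S$ for the uniform topology.

**Theorem 1** (LR, Theorem 1). *Under A1, some set $T$ of uniquely rationalizable, full-support SCRs is uniformly dense in $S^\kappa$. Moreover, $T$ can be chosen so that the utilities rationalizing some member of $T$ form an open set, and so that $T$ is open if $\Omega$ is finite.*

By Lemma 2, an optimum with linearly independent coordinates is the only optimum. Independence is certified by a determinant, which is a polynomial along any line segment. So a small move along a segment makes the target independent, and Proposition 1 does the rest.

## 5. Predictions Across Menus

### 5.1. Recovering Utility

We recall LR's notion of smoothness. For a convex function $f$ that is finite at $x$, let

$$d^+_xf(y)=\lim_{\tau\searrow0}\tfrac1\tau\big[f(x+\tau(y-x))-f(x)\big].$$

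A convex, lower semicontinuous $c:\Delta\Omega\to\mathbb R\cup\{\infty\}$ with $0\le c(\mu_0)<\infty$ is a **derivative of $C$** at a finite-cost policy $p$ if $\int c\,\mathrm dp$ is finite and

$$d_p^+C(q)=\int c\,\mathrm d(q-p)\quad\text{for every finite-cost }q.$$

A belief is **simply drawn** if it has a bounded density with respect to $\mu_0$. A function $g\in L^1(\mu_0)$ is a **derivative of $c$** at a simply drawn $\mu$ if

$$\int g\,\mathrm d\mu=c(\mu)\qquad\text{and}\qquad d^+_\mu c(\nu)=\int g\,\mathrm d(\nu-\mu)\quad\text{for every simply drawn }\nu.$$

The cost is **iteratively differentiable** at a simple $p$ if it has a derivative there that in turn has a derivative at each point of $\operatorname{supp}p$. A simple policy is **fully mixed** if each of its posteriors has an almost surely positive density.

**Assumption A2.** Every simple policy $p$ satisfies the following. (i) $C(p)<\infty$. (ii) If $p$ is fully mixed, $C$ is iteratively differentiable at $p$. (iii) If $p$ is not fully mixed, $d_p^+C(\delta_{\mu_0})=-\infty$.

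**Proposition 2.** *Under A2, if $u$ and $v$ rationalize the same full-support SCR, then $u_a-v_a$ does not depend on $a$. Hence $u$ and $v$ have the same optima over every menu.*

The proof rests on one consequence of (2). An agent who optimally follows $s$ could instead follow $t$ with a small probability, so

$$\langle u,t-s\rangle\le d^+_{p^s}C(p^t)\qquad\text{for all }t\in S.\tag{3}$$

Taking $t$ uninformative shows that $p^s$ is fully mixed. Taking $t$ close to $s$ identifies $u$.

### 5.2. Predicting Choice from Submenus

An SCR $s$ **yields unique subset predictions** if, for each menu $B$, exactly one $t\in S_B$ is an optimum over $B$ for some utility that rationalizes $s$. Proposition 2 immediately gives a sufficient condition.

**Corollary 1.** *Under A2, suppose $u$ has exactly one optimum over each menu and its optimum $s$ over $A$ has full support. Then $s$ yields unique subset predictions.*

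**Theorem 2** (LR, Theorem 2). *Under A1 and A2, the SCRs that yield unique subset predictions are weak\* dense in $S$.*

To find utilities as in the corollary, pay the agent a constant bonus $w_a$ for taking action $a$. Her value in each menu is a convex function of $w\in\mathbb R^A$, and its gradient, which exists almost everywhere, gives her action probabilities. By Lemma 2, these probabilities determine her SCR.

## 6. Discussion

We close with two by-products. Neither is needed for the theorems above.

***Weaker Richness Conditions.*** The density claim of Theorem 1 holds if A1(ii) and A1(iii) are replaced by the existence of one $r\in S^\kappa$ with linearly independent coordinates. To see this, use $r_a$ in place of $\mathbf 1_{\Omega_a}$ in the determinant (6) below. Its value at $r$ is then a positive Gram determinant, and the proof continues unchanged.

***Uniform Approximation Across Menus.*** Theorem 1 gives uniform density, whereas Theorem 2 gives only weak\* density. The bound on $\|u-u^0\|_1$ in Proposition 1 closes this gap, at the price of a Baire category argument (Appendix B).

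**Proposition 3.** *Under A1 and A2, the SCRs that yield unique subset predictions are uniformly dense in $S$.*

## A. Proof Appendix

Beyond basic measure theory, we use three textbook facts.

- **(F1)** Bounded, weak\*-closed subsets of $L^\infty(\mu_0)^A$ are weak\* compact and metrizable (Banach–Alaoglu, with $L^1(\mu_0)$ separable).
- **(F2)** A real-valued convex function on $\mathbb R^n$ is differentiable Lebesgue-almost everywhere (Rockafellar 1970, Theorem 25.5).
- **(F3)** A proper convex function on $\mathbb R^n$ has a subgradient at each point in the relative interior of its domain (Rockafellar 1970, Theorem 23.4). We need this only for the last clause of Theorem 1.

### A.1. Section 3 Proofs

**Proof of Lemma 1.** Describe a strategy by the measures $q_a(\mathrm d\mu)=\alpha(a|\mu)\,p(\mathrm d\mu)$, which sum to $p$. By the Radon–Nikodym theorem, any family of nonnegative measures that sums to a policy describes a strategy. The family induces $s$ exactly when each $q_a$ has mass $p^s_a$ and, if this mass is positive, mean $\mu^s_a$.

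The family $q^s_a=p^s_a\delta_{\mu^s_a}$ induces $s$ and sums to $p^s$. Any family that induces $s$ sums to a mean-preserving spread of $p^s$: spread each atom $\mu$ of $p^s$ according to the normalized sum of those $q_a$ with $\mu^s_a=\mu$. Monotonicity now gives part 1. Part 2 follows because $(1-\tau)q^s+\tau q^t$ induces $(1-\tau)s+\tau t$ and $C$ is monotone and convex.

For part 3, let $s^n\to s$ weak\*. Then $p^{s^n}_a\to p^s_a$ for every $a$, and $\mu^{s^n}_a\to\mu^s_a$ whenever $p^s_a>0$. Thus $p^{s^n}\to p^s$, so $\kappa$ is lower semicontinuous. Every policy is a spread of $\delta_{\mu_0}$, so $C(\delta_{\mu_0})<\infty$ and constant SCRs have finite cost. By (F1), program (1) has a solution, and its value is finite.

Finally, let $u^n\to u$, and pass to a subsequence of the optima with $t^n\to t\in S_B$ weak\*. Since $|\langle u^n-u,t^n\rangle|\le\|u^n-u\|_1$, we have $\langle u^n,t^n\rangle\to\langle u,t\rangle$. For each $r\in S_B$, lower semicontinuity lets us take limits in $\langle u^n,t^n\rangle-\kappa(t^n)\ge\langle u^n,r\rangle-\kappa(r)$. So $t$ is an optimum for $u$ over $B$. ∎

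**Proof of Lemma 2.** Let $m=\frac12(s+t)\in S_B$. Optimality of $s$ and $t$ gives $\kappa(m)\ge\frac12\kappa(s)+\frac12\kappa(t)$. So (2) holds with equality at $\tau=\frac12$, with all terms finite, and strict monotonicity forces $p^m=\frac12(p^s+p^t)$. For any event $E$, integrate $\mu\mapsto\mu(E)^2$ against the two sides and subtract to get

$$0=\sum_{a:\,p^m_a>0}\frac{p^s_a\,p^t_a}{4p^m_a}\,\big[\mu^s_a(E)-\mu^t_a(E)\big]^2 .$$

Hence $\mu^s_a=\mu^t_a$ whenever $p^s_ap^t_a>0$, which is the desired identity. If $p^s_ap^t_a=0$, both sides of the identity vanish. ∎

### A.2. Section 4 Proofs

**Proof of Proposition 1.** Let $K=\{r\in L^\infty(\mu_0)^A:\|r-s\|_\infty\le\epsilon\}$. Given $u^{n-1}$, choose $(t^n,r^n)\in S\times K$ to maximize

$$\langle u^{n-1},t\rangle-\kappa(t)-\tfrac12\|t-r\|_2^2,\tag{4}$$

and set

$$h^n=t^n-r^n,\qquad u^n=u^{n-1}-h^n.$$

A maximizer exists by (F1), because $\kappa$ and $\|\cdot\|_2=\sup_{\|f\|_2\le1}\langle f,\cdot\rangle$ are weak\* lower semicontinuous. The maximum is finite because $(s,s)$ is feasible.

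First, $t^n$ is an optimum for $u^n$. Indeed, for $t\in S^\kappa$ and $\tau\in(0,1)$, replacing $t^n$ by $t^n+\tau(t-t^n)$ cannot raise (4). Since $\kappa$ is convex,

$$\tau\big[\langle u^{n-1}-h^n,\,t-t^n\rangle-\kappa(t)+\kappa(t^n)\big]\le\tfrac{\tau^2}2\|t-t^n\|_2^2.$$

Divide by $\tau$ and let $\tau\searrow0$.

Second, $r^n_a(\omega)$ is almost surely the point of $[s_a(\omega)-\epsilon,\,s_a(\omega)+\epsilon]$ nearest to $t^n_a(\omega)$. So wherever $h^n_a\ne0$, the difference $t^n_a-s_a$ has the sign of $h^n_a$ and magnitude above $\epsilon$. Thus $\langle h^n,t^n-s\rangle\ge\epsilon\|h^n\|_1$.

Together, these observations give

$$R_s(u^{n-1})\ \ge\ \langle u^{n-1},t^n-s\rangle-\kappa(t^n)+\kappa(s)\ =\ R_s(u^n)+\langle h^n,t^n-s\rangle\ \ge\ R_s(u^n)+\epsilon\|h^n\|_1.\tag{5}$$

Regret is nonnegative, so $\sum_n\|h^n\|_1\le R_s(u^0)/\epsilon$. Hence $u^n$ converges in $L^1$ to some $u$ with $\|u-u^0\|_1\le R_s(u^0)/\epsilon$. By Lemma 1 and (F1), along a subsequence, $t^n$ converges weak\* to an optimum $t$ for $u$, and $r^n$ converges weak\* to some $r\in K$. Since $\|t^n-r^n\|_1\to0$, we have $t=r\in K$. ∎

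**Proof of Theorem 1.** By A1(ii) and full support of the prior, $\Omega$ has a partition $\{\Omega_a\}_{a\in A}$ into events of positive probability: take disjoint balls around $|A|$ distinct points and add the remainder to one of them. Put

$$D(s)=\det\big(\mathbb E[\mathbf 1_{\Omega_a}s_b]\big)_{a,b\in A},\qquad I=\{s\in S:D(s)\ne0\}.\tag{6}$$

The set $I$ is weak\* open in $S$, hence uniformly open. Its members have linearly independent coordinates, hence full support.

*An optimum $s\in I$ is the only optimum.* By Lemma 2, any optimum $t$ for the same utility has $t_a=\beta_as_a$ for some scalars $\beta_a$. Then $\sum_a(\beta_a-1)s_a=0$, so $t=s$.

*The set $I\cap S^\kappa$ is uniformly dense in $S^\kappa$.* Along a line segment in $S$, the function $D$ is a polynomial. So if one endpoint lies in $I$, all but finitely many points of the segment do. The SCR $(\mathbf 1_{\Omega_a})_{a\in A}$ lies in $I$, its matrix being diagonal with positive diagonal entries. Joining it to an interior point of $S^\kappa$ produces some $r\in I\cap S^\kappa$. For any $s\in S^\kappa$, the segment from $s$ to $r$ lies in $S^\kappa$ by (2), and it contains points of $I$ arbitrarily close to $s$.

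Now apply Proposition 1 to any member of $I\cap S^\kappa$. For all small $\epsilon$, the resulting optimum lies in the open set $I$, and so is uniquely rationalizable. The rationalizable members of $I$ are therefore uniformly dense in $S^\kappa$, which proves the first assertion.

For the second, let $O=I$ if $\Omega$ is infinite, and let $O$ be the intersection of $I$ with the relative interior of $S^\kappa$ if $\Omega$ is finite. Let $T$ consist of the rationalizable members of $O$. In the finite case, the relative interior is dense in $S^\kappa$, is open in $S$ by A1(iii), and consists of rationalizable SCRs by (F3). So there $T=O$ is open, and is dense in $S^\kappa$. In both cases, $O$ is weak\* open in $S$. If $u$ rationalizes $t\in T$ and $u^n\to u$, then optima for $u^n$ converge weak\* to $t$ by Lemma 1 and uniqueness. They eventually lie in $O$, hence in $T$. So the utilities rationalizing members of $T$ form an open set. ∎

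### A.3. Section 5 Proofs

**Proof of Proposition 2.** Let $u$ rationalize the full-support SCR $s$. By A2(i), every SCR has finite cost. For $t\in S$ and $\tau\in(0,1)$, write $t^\tau=s+\tau(t-s)$. Optimality and (2) give

$$\tau\langle u,t-s\rangle\le\kappa(t^\tau)-\kappa(s)\le C\big(p^s+\tau(p^t-p^s)\big)-C(p^s).$$

Dividing by $\tau$ and letting $\tau\searrow0$ proves (3).

Take $t$ constant in (3), so that $p^t=\delta_{\mu_0}$. By A2(iii), $p^s$ is fully mixed, and so every $s_a$ is positive almost surely. By A2(ii), we can fix a derivative $c$ of $C$ at $p^s$ and derivatives $g_a$ of $c$ at each $\mu^s_a$. These choices depend on $s$ but not on $u$.

Now fix any $t\in S$. We have $\mu_a^{t^\tau}=\mu^s_a+\theta(\mu^t_a-\mu^s_a)$, where $\theta=\tau p^t_a/p^{t^\tau}_a=O(\tau)$ and $\mu^t_a$ is simply drawn. The definition of $g_a$ therefore gives

$$c(\mu^s_a)=\int g_a\,\mathrm d\mu^s_a\qquad\text{and}\qquad c(\mu_a^{t^\tau})=\int g_a\,\mathrm d\mu_a^{t^\tau}+o(\tau).$$

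Weight these equations by $p^s_a$ and $p^{t^\tau}_a$, respectively, and sum over $a$. Applying (3) to $t^\tau$ then yields

$$\tau\langle u,t-s\rangle\le\int c\,\mathrm d(p^{t^\tau}-p^s)=\tau\langle g,t-s\rangle+o(\tau).$$

So $s$ maximizes $\langle u-g,\cdot\rangle$ over $S$. The maximum is $\mathbb E[\lambda]$, where $\lambda=\max_a(u_a-g_a)$. Since every $s_a$ is positive almost surely, $s$ can attain it only if $u_a-g_a=\lambda$ for all $a$.

The same reasoning applies to $v$ with the same $g$, so $u_a-v_a$ does not depend on $a$. The objectives (1) for $u$ and $v$ then differ by a constant. ∎

**Proof of Theorem 2.** By A2(i), $S^\kappa=S$. By Theorem 1, it suffices to approximate a full-support SCR $s$ that is the only optimum for some $u$.

View each $w\in\mathbb R^A$ as a state-independent utility, and define the real-valued convex functions

$$F_B(w)=\max_{t\in S_B}\Big[\langle u,t\rangle+\sum_aw_ap^t_a-\kappa(t)\Big].$$

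If $t$ attains the maximum at $w$, then $(p^t_a)_{a\in A}$ is a subgradient of $F_B$ at $w$. So wherever $F_B$ is differentiable, all optima for $u+w$ over $B$ have the same action probabilities, and by Lemma 2 they coincide. There are finitely many menus, so (F2) supplies a sequence $w^n\to0$ such that each $u+w^n$ has exactly one optimum over every menu.

Let $t^n$ be the optimum for $u+w^n$ over $A$. By Lemma 1, $t^n\to s$ weak\*. In particular, $p_a^{t^n}\to p^s_a>0$, so $t^n$ has full support for large $n$. By Corollary 1, these $t^n$ yield unique subset predictions. ∎

## B. Supplement to Section 6

**Proof of Proposition 3.** The set $I$ in (6) is uniformly open and dense in $S=S^\kappa$. Fix $s\in I$, and take any $\epsilon>0$ so small that all SCRs within uniform distance $\epsilon$ of $s$ lie in $I$. Let $W$ be the set of utilities having an optimum at distance less than $\epsilon$ from $s$. It is nonempty by Proposition 1. By Lemma 1, each utility in its closure $\overline W$ has an optimum at distance at most $\epsilon$ from $s$. By Corollary 1, it suffices to find a member of $\overline W$ with exactly one optimum over each menu.

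For a menu $B$, an action $a$, and rationals $x<y$, let $N$ be the set of $u\in\overline W$ having optima $r,r'$ over $B$ with $p^r_a\le x$ and $p^{r'}_a\ge y$. These countably many sets are closed by Lemma 1, and by Lemma 2 any member of $\overline W$ outside all of them will do. By Baire's theorem, we need only show that each $N$ has empty interior in $\overline W$. Since $W$ is dense in $\overline W$, it is enough to approximate each $u\in W\cap N$ by members of $W\setminus N$.

Let $t$ be the only optimum for such a $u$, and choose $\eta>0$ with $\|t-s\|_\infty+\eta<\epsilon$. Let $e$ be the utility that pays $1$ for action $a$ and $0$ otherwise. If $t^\theta$ is an optimum for $u+\theta e$, then $t^\theta\to t$ weak\* as $\theta\searrow0$, and so

$$0\le R_t(u+\theta e)\le\theta\,(p_a^{t^\theta}-p^t_a)=o(\theta).$$

Proposition 1, with target $t$ and tolerance $\eta$, gives $v^\theta\in W$ with $\|v^\theta-u-\theta e\|_1=o(\theta)$.

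Suppose $v^\theta\in N$. Over $B$, take an optimum $r$ for $v^\theta$ with $p^r_a\le x$, and an optimum $r'$ for $u$ with $p^{r'}_a\ge y$. Adding the two optimality inequalities gives

$$0\le\langle v^\theta-u,\,r-r'\rangle\le\theta(x-y)+\|v^\theta-u-\theta e\|_1,$$

which is impossible for small $\theta$. Thus $v^\theta\in W\setminus N$ for all small $\theta$, and $v^\theta\to u$. ∎
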